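\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]

\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}

\title{Digit erasure and the Coven-Meyerowitz tiling conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A\oplus B=\mathbb{Z}_M$ be a tiling of a finite cyclic group. {\L}aba and Londner showed that both factors satisfy the Coven-Meyerowitz condition (T2) when $M$ is the square of a product of three distinct primes. Proofs for all $M$ were announced in 2026 by Prajapati and by Li et al.

We give a short proof for all $M$, based on one replacement rule: if $\Phi_{p^\alpha}$ divides the mask polynomial of $A$, then the $\alpha$-th base $p$ digit of every element of $B$ can be set to zero without destroying the tiling. The rule is verified by comparing multiplicities of roots in characteristic $p$. The same comparison shows that the slab reduction of {\L}aba and Londner is always available.
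\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

Let $A$ be a finite nonempty set of nonnegative integers. We call $A$ a {\em tile} if some family of its translates partitions $\ZZ$. By a theorem of Newman \cite{New}, the set of translations in such a partition has the form $B+M\ZZ$, where $M\geq 1$ and $B\subset\{0,\dots,M-1\}$. Each residue mod $M$ is then equal to $a+b$ for exactly one pair $(a,b)\in A\times B$, and we write $A\oplus B=\ZZ_M$. In terms of the {\em mask polynomials} $A(X)=\sum_{a\in A}X^a$ and $B(X)=\sum_{b\in B}X^b$, this says that
\begin{equation}\label{tiling}
A(X)B(X)\equiv \frac{X^M-1}{X-1}\mod (X^M-1).
\end{equation}

Write $\Phi_s$ for the $s$-th cyclotomic polynomial, and $S_A$ for the set of prime powers $s>1$ with $\Phi_s(X)\mid A(X)$. Coven and Meyerowitz \cite{CM} introduced two conditions on $A$:

\smallskip
{\it (T1) $|A|=\prod_{s\in S_A}\Phi_s(1)$,}

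\smallskip
{\it (T2) $\Phi_{s_1\cdots s_k}(X)\mid A(X)$ whenever $k\geq1$ and $s_1,\dots,s_k\in S_A$ are pairwise coprime.}

\smallskip\noindent
They showed that a set with both properties is a tile, and that every tile obeys (T1). They also obtained (T2) for tiles whose cardinality has at most two prime divisors. That argument depends on a theorem of Sands \cite{Sands} which places one factor in a coset of a proper subgroup, and Szab\'o's examples \cite{Sz} show that this can fail for three primes.

In \cite{LL1}, {\L}aba and Londner built a set of tools for going further, among them box products, cuboids and saturating sets. The main theorem stated there is the following.

\begin{theorem}\label{three-primes} \cite[Theorem 1.2]{LL1}
If $p_1,p_2,p_3$ are distinct odd primes, $M=(p_1p_2p_3)^2$, and $A\oplus B=\ZZ_M$ with $|A|=|B|=p_1p_2p_3$, then (T2) holds for $A$ and for $B$.
\end{theorem}

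Its proof is completed in \cite{LL2} through a classification of all such tilings. The even case is in \cite{LL3}, and further periods are treated in \cite{LL4}. In 2026, preprints of Prajapati \cite{P} and of Li et al.\ \cite{Li} announced that no assumption on $M$ is needed.

\begin{theorem}\label{main}
If $A\oplus B=\ZZ_M$, then (T2) holds for $A$ and for $B$. In particular, every tile satisfies (T2).
\end{theorem}

The purpose of this article is to give a simpler proof of Theorem \ref{main}, and with it of Theorem \ref{three-primes}. An element of $\ZZ_M$ is described by a list of digits, one for each prime power dividing $M$. We show that if $s\in S_A$, then setting the $s$-digit of every element of $B$ to zero produces another tiling complement of $A$. The reason is that, in characteristic $p$, this operation merely deletes some terms from the Taylor expansions of $B(X)$ at the roots of $X^M-1$. Once all digits indexed by $S_A$ are erased, $B$ has become the standard tiling complement of $A$, and (T2) can be read off.

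The closest earlier work available to us is \cite{P}. The proof there splits both factors into residue classes mod $p$. It uses irreducibility over cyclotomic fields and Fourier inversion to organize the products of these classes into $0$-$1$ matrices, each consisting of a single row or column of ones. A descent to a quotient group and the Frobenius identity show that only one of the two types occurs. This gives a family of tilings of $\ZZ_{M/p}$, from which the zeros of $A(X)$ and $B(X)$ are recovered case by case in an induction on $M$. The erasure of the lowest digit, $s=p$, is implicit in \cite[Sections 3--5]{P}. Our argument treats every digit directly, and it needs neither this structure theory nor the induction on $M$. We know \cite{Li} only through its citation in \cite{KMMS}. Its title suggests that it also uses digits, but we have not seen the text, and so cannot compare the two proofs or rule out an overlap.

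Several ingredients are borrowed. Upgrading a congruence mod $p$ to a tiling by counting is the device used in \cite[Lemma 3.1]{CM} to prove Tijdeman's dilation theorem \cite{Tij}. The standard complement comes from \cite{CM}; its description by digits and its equivalence with (T2) are in \cite[Section 3]{LL1}. Measuring root multiplicities in characteristic $p$ by binomial sums is a familiar technique for repeated-root cyclic codes \cite{CMSS}.

Section \ref{sec-prelim} collects the standard facts we need, with proofs. The erasure rule is proved in Section \ref{sec-erasure}, and Theorem \ref{main} is deduced in Section \ref{sec-standard}. The only result on tilings that we quote is Newman's theorem, which is used just to pass from $\ZZ$ to $\ZZ_M$. Section \ref{sec-reductions} is not needed for Theorem \ref{main}; it applies the same method to a question from \cite{LL1}.


\section{Notation and preliminaries}\label{sec-prelim}

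\subsection{Mask polynomials and cyclotomic divisibility}

All sets and multisets below are finite and consist of nonnegative integers. The cardinality and the mask polynomial of a multiset count its elements with multiplicity. We identify $\ZZ_M$ with $\{0,\dots,M-1\}$, and let $\mathcal{S}$ be the set of prime powers $s>1$ dividing $M$. Recall that
\begin{equation}\label{cyclo}
\Phi_{p^\alpha}(X)=\frac{X^{p^\alpha}-1}{X^{p^{\alpha-1}}-1}=\sum_{c=0}^{p-1}X^{cp^{\alpha-1}},
\qquad \Phi_{p^\alpha}(1)=p.
\end{equation}
The next lemma is the counting argument of \cite{CM} for (T1).

\begin{lemma}\label{T1}
Let $A\oplus B=\ZZ_M$. Then $\mathcal{S}$ is the disjoint union of $S_A$ and $S_B$, and
$$
B(X)=Q_B(X)\prod_{s\in S_B}\Phi_s(X),\qquad Q_B\in\ZZ[X],\quad Q_B(1)=1.
$$
The same factorization holds with $B$ replaced by $A$.
\end{lemma}

\begin{proof}
The $\Phi_s$ are distinct, monic and irreducible, so the quotients $Q_A,Q_B$ lie in $\ZZ[X]$. Setting $X=1$ gives a factorization into positive integers
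$$
M=|A|\,|B|=Q_A(1)\,Q_B(1)\prod_{s\in S_A}\Phi_s(1)\prod_{s\in S_B}\Phi_s(1).
$$
By (\ref{tiling}), we have $\mathcal{S}\subset S_A\cup S_B$. One copy of each $s\in\mathcal{S}$ already contributes $\prod_{s\in\mathcal{S}}\Phi_s(1)=M$. As $\Phi_s(1)\geq2$ for all prime powers $s>1$, no other index occurs, none occurs twice, and $Q_A(1)=Q_B(1)=1$.
\end{proof}

\subsection{Digits}

For $s=p^\alpha$, the {\em $s$-digit} $\delta_s(x)\in\{0,\dots,p-1\}$ of an integer $x\geq 0$ is the coefficient of $p^{\alpha-1}$ in its base $p$ expansion. For each prime $p\mid M$, with $p^n$ its largest power dividing $M$, fix a positive integer $e_p$ congruent to $1$ mod $p^n$ and to $0$ mod $M/p^n$. By the Chinese Remainder Theorem, each list of digits $(\delta_s(x))_{s\in\mathcal{S}}$ belongs to exactly one $x\in\ZZ_M$, namely
\begin{equation}\label{crt}
x\equiv\sum_{p^\alpha\in\mathcal{S}}\delta_{p^\alpha}(x)\,p^{\alpha-1}e_p \mod M.
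\end{equation}

\begin{definition}\label{def-erasure} {\bf (Erasure)}
For $s\in\mathcal{S}$ and $x\geq 0$, let $E_s(x)$ be the element of $\ZZ_M$ whose $s$-digit is $0$ and whose $s'$-digit is $\delta_{s'}(x)$ for every other $s'\in\mathcal{S}$.
\end{definition}

\subsection{Multiplicities in characteristic $p$}\label{sec-charp}

Fix a prime $p\mid M$, and write $M=qm$ with $q=p^n$ and $p\nmid m$. Let $\FF$ be an algebraic closure of $\FF_p$, and let $\Omega=\{\omega\in\FF:\ \omega^m=1\}$. In $\FF[X]$ we have
\begin{equation}\label{split}
X^M-1=(X^m-1)^q=\prod_{\omega\in\Omega}(X-\omega)^q.
\end{equation}
For $P\in\ZZ[X]$, let $\nu_\omega(P)$ be the multiplicity of $\omega$ as a root of $P$ mod $p$, with $\nu_\omega(P)=\infty$ if $P\equiv 0$ mod $p$. This is the lowest exponent of $t$ in $P(\omega(1+t))\in\FF[t]$. For a mask polynomial, that expansion is
\begin{equation}\label{taylor}
B(\omega(1+t))=\sum_{j\geq0}c_j(\omega)\,t^j,\qquad c_j(\omega)=\sum_{b\in B}\omega^b\binom{b}{j}.
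\end{equation}
Comparing coefficients in $(1+t)^x=\prod_{\alpha\geq1}(1+t^{p^{\alpha-1}})^{\delta_{p^\alpha}(x)}$ gives Lucas's congruence
\begin{equation}\label{lucas}
\binom{x}{j}\equiv\prod_{\alpha=1}^{n}\binom{\delta_{p^\alpha}(x)}{\delta_{p^\alpha}(j)}\mod p,
\qquad 0\leq j<q.
\end{equation}

Now suppose that $A\oplus B=\ZZ_M$. By (\ref{tiling}) and (\ref{split}),
\begin{equation}\label{orders}
\nu_1(A)+\nu_1(B)=q-1,\qquad
\nu_\omega(A)+\nu_\omega(B)\geq q\ \hbox{ for }\omega\in\Omega\setminus\{1\}.
\end{equation}
By (\ref{cyclo}), we have $\Phi_{p^\alpha}(X)=(X-1)^{(p-1)p^{\alpha-1}}$ in $\FF[X]$. The remaining factors of $B(X)$ in Lemma \ref{T1} are nonzero mod $p$ at $X=1$. Hence
\begin{equation}\label{order-at-1}
\nu_1(B)=\sum_{\alpha:\ p^\alpha\in S_B}(p-1)p^{\alpha-1}.
\end{equation}


\section{Digit erasure}\label{sec-erasure}

We keep the notation of Section \ref{sec-charp}. The first lemma gives a test, at a single prime, for replacing one factor of a tiling.

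\begin{lemma}\label{replace} {\bf (Replacement)}
Let $A\oplus B=\ZZ_M$, and let $B'$ be a multiset with $|B'|=|B|$. Assume that the polynomial $D(X)=B(X)-B'(X)$ satisfies

\smallskip
(i) $\nu_\omega(D)\geq\min(\nu_\omega(B),q)$ for all $\omega\in\Omega$,

\smallskip
(ii) $\nu_1(D)>\nu_1(B)$.

\smallskip\noindent
Then $B'$ has no repeated elements, and $A\oplus B'=\ZZ_M$.
\end{lemma}

\begin{proof}
By (\ref{orders}) and the two assumptions, $\nu_\omega(AD)\geq q$ for every $\omega\in\Omega$. By (\ref{split}), $X^M-1$ divides $AD$ in $\FF[X]$. Thus $AB'$ and $AB$ leave the same remainder $1+X+\dots+X^{M-1}$ in $\FF[X]$.

This means that for each $x\in\ZZ_M$, the number of pairs $(a,b')\in A\times B'$ with $a+b'\equiv x$ mod $M$ is congruent to $1$ mod $p$. In particular, it is at least $1$. There are only $|A|\,|B'|=M$ pairs in total, so each $x$ is represented exactly once.
\end{proof}

\begin{theorem}\label{erasure} {\bf (Digit erasure)}
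If $A\oplus B=\ZZ_M$ and $s\in S_A$, then $A\oplus E_s(B)=\ZZ_M$.
\end{theorem}

\begin{proof}
By Lemma \ref{T1}, we have $s\in\mathcal{S}$ and $s\notin S_B$. Let $p$ be the prime dividing $s$, and let $B'$ be the multiset of the values $E_s(b)$, $b\in B$.

Let $\omega\in\Omega$ and $0\leq j<q$. Since $E_s(b)\equiv b$ mod $m$, we have $\omega^{E_s(b)}=\omega^b$. By (\ref{lucas}), the following holds in $\FF$:
$$
\binom{E_s(b)}{j}=
\begin{cases}
\binom{b}{j}&\hbox{ if }\delta_s(j)=0,\\
0&\hbox{ if }\delta_s(j)\neq0.
\end{cases}
$$
Subtracting the expansions (\ref{taylor}) of $B$ and $B'$, we find that $D=B-B'$ satisfies
\begin{equation}\label{deleted}
D(\omega(1+t))\equiv\sum_{j<q:\ \delta_s(j)\neq0}c_j(\omega)\,t^j \mod t^q.
\end{equation}
Every term on the right is a term of $B(\omega(1+t))$, which gives condition (i) of Lemma \ref{replace}. By (\ref{order-at-1}), the number $\nu_1(B)$ is less than $q$, and its $s$-digit is $0$ because $s\notin S_B$. Hence the lowest term of $B(1+t)$ is absent from (\ref{deleted}) when $\omega=1$. This gives condition (ii), and the lemma applies.
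\end{proof}


\section{Standard tiling complements and (T2)}\label{sec-standard}

\begin{proof}[Proof of Theorem \ref{main}]
By symmetry, it is enough to consider $A$. Apply Theorem \ref{erasure} once for each $s\in S_A$. The factor $A$ stays fixed, and each step changes only the digit being erased. We obtain a tiling complement of $A$ contained in
$$
B^\flat:=\{x\in\ZZ_M:\ \delta_s(x)=0\hbox{ for all }s\in S_A\}.
$$
The unrestricted digits in $B^\flat$ are those indexed by $S_B$, so that $|B^\flat|=\prod_{s\in S_B}\Phi_s(1)=|B|$ by Lemma \ref{T1}. Our complement also has $|B|$ elements. Therefore $A\oplus B^\flat=\ZZ_M$. By (\ref{cyclo}) and (\ref{crt}),
\begin{equation}\label{flat}
B^\flat(X)\equiv\prod_{p^\alpha\in S_B}\Phi_{p^\alpha}(X^{e_p})\mod (X^M-1).
\end{equation}

Let $s_1,\dots,s_k\in S_A$ be pairwise coprime, and let $\zeta\in\CC$ be a primitive root of unity of order $d=s_1\cdots s_k$. Note that $d\mid M$ and $d>1$. For each prime $p\mid M$, the order of $\zeta^{e_p}$ is the largest power of $p$ dividing $d$. This is either $1$ or one of the $s_i$, so it does not belong to $S_B$. By (\ref{flat}), $B^\flat(\zeta)\neq0$. On the other hand, $A(\zeta)B^\flat(\zeta)=0$ by (\ref{tiling}). Hence $A(\zeta)=0$, and $\Phi_d(X)\mid A(X)$.
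\end{proof}

\noindent
{\bf Example.} In $\ZZ_{72}=\ZZ_8\times\ZZ_9$, let $A=\{0,2\}\times\{0,1,2\}$, so that $S_A=\{4,3\}$. One tiling complement of $A$ is
$$
B=(\{0,4\}\times\{0,3\})\cup(\{2,6\}\times\{6\})\cup(\{1\}\times\{0,3,6\})\cup(\{5\}\times\{1,4,7\}).
$$
The map $E_4$ turns $\{2,6\}$ into $\{0,4\}$, and $E_3$ turns $\{1,4,7\}$ into $\{0,3,6\}$. The result is $B^\flat=\{0,1,4,5\}\times\{0,3,6\}$.

\begin{remark}
Lemma \ref{replace} relies on the weights being nonnegative integers. Some such input is unavoidable, since (T2) can fail for tilings by nonnegative real functions \cite{KLMS}.
\end{remark}


\section{Tiling reductions and box products}\label{sec-reductions}

\subsection{Slab reduction}

{\L}aba and Londner asked whether the conditions for their slab reduction \cite[Theorem 6.5]{LL1} hold in every tiling \cite[Question 1]{LL1}. They noted that this is not an evident consequence of (T2). It does follow from Lemma \ref{replace}. We again use the notation of Section \ref{sec-charp}.

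\begin{theorem}\label{slab}
Let $A\oplus B=\ZZ_M$ with $q\in S_B$, and let $B_0=\{b\in B:\ \delta_q(b)=0\}$. Then $A\oplus B_0=\ZZ_{M/p}$.
\end{theorem}

\begin{proof}
Put $h=q/p$, and define a multiset $B'$ by $B'(X)=B_0(X)\Phi_q(X^{e_p})$. Modulo $M$, this is the sum of $B_0$ and the subgroup of order $p$. It therefore suffices to show that $A\oplus B'=\ZZ_M$.

The remainder of $B(X)$ mod $(X^q-1)$ is $\Phi_q(X)R(X)$ for some $R$ of degree less than $h$. By (\ref{cyclo}), $R(1)=|B_0|$, so that $|B|=p|B_0|=|B'|$. Next, for $0\leq i<h$, (\ref{lucas}) gives
$$
\sum_{u=0}^{p-1}(-1)^u\binom{b}{i+uh}
\equiv\binom{b}{i}\sum_{u=0}^{p-1}(-1)^u\binom{\delta_q(b)}{u}\mod p.
$$
The last sum is $1$ if $\delta_q(b)=0$, and $0$ otherwise. Hence the coefficient of $t^i$ in $B_0(\omega(1+t))$ is $\sum_u(-1)^uc_{i+uh}(\omega)$.

For $X=\omega(1+t)$, we have $X^{e_p}\equiv 1+t$ and $\Phi_q(X^{e_p})\equiv t^{(p-1)h}$ mod $t^q$. Since $(-1)^{p-1}=1$ in $\FF$, the terms with $u=p-1$ cancel in $D=B-B'$, leaving
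$$
D(\omega(1+t))\equiv\sum_{i=0}^{h-1}\sum_{u=0}^{p-2}c_{i+uh}(\omega)\left(t^{i+uh}-(-1)^ut^{i+(p-1)h}\right)\mod t^q.
$$
Each $c_j(\omega)$ is multiplied by a multiple of $t^j$, which proves condition (i) of Lemma \ref{replace}. By (\ref{order-at-1}), we have $(p-1)h\leq\nu_1(B)<q$. For $\omega=1$ the whole sum therefore vanishes, and (ii) follows.
\end{proof}

The hypotheses are preserved when $B$ is translated, and when both factors are multiplied by the same unit of $\ZZ_M$. Multiplying by a unit that is inverse to $m$ mod $q$ converts the slabs of \cite{LL1} into ours. Thus the strong version of \cite[Question 1]{LL1} has an affirmative answer.

\subsection{Box products}

We have made no use of the box product characterization of tiling, \cite[Theorem 4.4]{LL1}. For completeness, we recall its short proof by averaging over dilations, an idea from \cite[Section 3]{LL4}. For $d\mid N\mid M$, put $\mathbb{A}^N_d[x]=\#\{a\in A:\ (x-a,N)=d\}$, and similarly for $B$. The box product is
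$$
\langle\mathbb{A}^N[x],\mathbb{B}^N[y]\rangle=\sum_{d\mid N}\frac{\mathbb{A}^N_d[x]\,\mathbb{B}^N_d[y]}{\phi(N/d)}.
$$

\begin{proposition}\label{box}
If $A\oplus B=\ZZ_M$, then $\langle\mathbb{A}^N[x],\mathbb{B}^N[y]\rangle=M/N$ for all $N\mid M$ and all $x,y$. Conversely, if $A,B\subset\ZZ_M$, $|A|\,|B|=M$, and $\langle\mathbb{A}^M[a],\mathbb{B}^M[b]\rangle=1$ for all $a\in A$ and $b\in B$, then $A\oplus B=\ZZ_M$.
\end{proposition}

\begin{proof}
Let $r$ be a uniformly random unit of $\ZZ_M$. If $(y-b,N)=d$, then $r(y-b)$ is uniformly distributed over the $\phi(N/d)$ residues $z$ mod $N$ with $(z,N)=d$. The box product is therefore the expected number of pairs $(a,b)$ with $a-x\equiv r(y-b)$ mod $N$. The polynomials $B(X^r)$ and $B(X)$ vanish at the same complex $M$-th roots of unity, so $A\oplus rB=\ZZ_M$. Hence that number equals $M/N$ for every $r$.

For the converse, the term $d=M$ already equals $1$, so all other terms vanish. If $a+b\equiv a'+b'$ mod $M$ with $a\neq a'$, then $d=(a-a',M)=(b-b',M)$ would give another nonzero term. Thus the $M$ sums $a+b$ are distinct mod $M$.
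\end{proof}


\begin{thebibliography}{99}

\bibitem{CMSS} G. Castagnoli, J. L. Massey, P. A. Schoeller, N. von Seemann, {\it On repeated-root cyclic codes}, IEEE Trans. Inform. Theory 37 (1991), 337--342.

\bibitem{CM} E. Coven, A. Meyerowitz, {\it Tiling the integers with translates of one finite set}, J. Algebra 212 (1999), 161--174.

\bibitem{KLMS} G. Kiss, I. Londner, M. Matolcsi, G. Somlai, {\it Functional tilings and the Coven-Meyerowitz tiling conditions}, Discrete Analysis 2025:18, 20 pp.

\bibitem{KMMS} G. Kiss, C. Marshall, M. Matolcsi, G. Somlai, {\it Nonnegative weak tilings and the Coven-Meyerowitz condition (T2)}, preprint, 2026, arXiv:2611.13593.

\bibitem{LL1} I. {\L}aba, I. Londner, {\it Combinatorial and harmonic-analytic methods for integer tilings}, Forum Math. Pi 10 (2022), e8; arXiv:2106.14042.

\bibitem{LL2} I. {\L}aba, I. Londner, {\it The Coven-Meyerowitz tiling conditions for 3 odd prime factors}, Invent. Math. 232 (2023), 365--470.

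\bibitem{LL3} I. {\L}aba, I. Londner, {\it The Coven-Meyerowitz tiling conditions for three prime factors: the even case}, Res. Math. Sci. 12 (2025), article 43.

\bibitem{LL4} I. {\L}aba, I. Londner, {\it Splitting for integer tilings}, Int. Math. Res. Not. 2025, no. 8, rnaf090.

\bibitem{Li} C. Li et al., {\it Reduction of integer tiles via CRT and base-$p$ digits}, preprint, 2026.

\bibitem{New} D. J. Newman, {\it Tesselation of integers}, J. Number Theory 9 (1977), 107--111.

\bibitem{P} J. Prajapati, {\it Coven-Meyerowitz T2 necessity through coprime stripe collapse}, preprint, 2026, arXiv:2609.22280.

\bibitem{Sands} A. Sands, {\it On Keller's conjecture for certain cyclic groups}, Proc. Edinburgh Math. Soc. (2) 22 (1979), 17--21.

\bibitem{Sz} S. Szab\'o, {\it A type of factorization of finite abelian groups}, Discrete Math. 54 (1985), 121--124.

\bibitem{Tij} R. Tijdeman, {\it Decomposition of the integers as a direct sum of two subsets}, in {\em Number Theory (Paris 1992--1993)}, London Math. Soc. Lecture Note Ser., vol. 215, Cambridge Univ. Press, 1995, 261--276.

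\end{thebibliography}

\end{document}
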